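\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\N}{{\cal N}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{\bf Off-Shell Massless Supermultiplets of Any Spin and the $\theta$-Twistor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaichian, Tureanu and Zheltukhin used the $\theta$-twistor to construct $\N=1$ $D=4$ massless chiral supermultiplets of any spin $S$ with $F$ fields, and proposed it as a route to off-shell $\N=4$ super Yang-Mills theory. Their superfields still obey field equations. We determine, for every $\N$ and all spins, which free massless theories admit a finite Lorentz covariant set of auxiliary fields without central charges. Their spectra are exactly the integer combinations of the $\N$-extended $\theta$-twistor multiplets and, for even $2S+\N$, of their halves. In particular, $n$ copies of the $\N=4$ Maxwell multiplet admit such auxiliary fields if and only if $64$ divides $n$. Linearized $\N=4$ supergravity with $n$ vector multiplets admits them if and only if $n\equiv6\pmod{64}$. For non-abelian $\N=4$ super Yang-Mills theory no finite set of auxiliary fields closes more than nine real supercharges, even if Lorentz covariance and $R$-symmetry are given up. This bound is attained by Berkovits's construction.
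\end{abstract}

\section{Introduction}

Ferber's supertwistor \cite{Fbr} encodes a massless supermultiplet in a holomorphic function, and the supersymmetry algebra of the component fields closes by virtue of the field equations. Closure off shell requires auxiliary fields. For $\N=1$ $D=4$ these are known for all spins \cite{KS}. For $\N=2$ the known cases include the relaxed hypermultiplet \cite{HST} and higher spin gauge multiplets \cite{GKS,BIZ}.

Beyond $\N=2$ the results are mostly negative. Siegel and Ro\v{c}ek \cite{SR} showed by counting spinor components that one $\N=4$ vector multiplet has no conventional off-shell form, and Rivelles and Taylor \cite{RT} found similar obstructions for supergravity. There are formulations with central charges \cite{SSW} or infinitely many fields \cite{GIKOS}. There is also the finite off-shell form of linearized $D=10$ supergravity \cite{HNVP}, whose $D=4$ spectrum is that of $\N=4$ supergravity with six vector multiplets. To our knowledge, no necessary and sufficient condition for the existence of auxiliary fields has been given.

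One may also close only a part of the algebra. Berkovits \cite{Ber} closed nine of the sixteen supersymmetries of super Yang-Mills theory with seven auxiliary scalars, and nine is maximal for this field content \cite{Ber,BBBM}. In the recent paper \cite{HG}, Hul\'ik and Grassi recovered this bound within an ansatz of algebraic bosonic auxiliary fields. Fermionic auxiliary fields and derivative couplings lie outside that ansatz.

The $\theta$-twistor \cite{Z} retains the whole spinor $\theta_\alpha$, of which the supertwistor keeps one projection. In \cite{CTZ} it was shown to yield $\N=1$ chiral superfields of every spin $S$ together with their $F$ components. This was presented as an off-shell description, with $\N=4$ super Yang-Mills theory as a prospective application. However, all these components satisfy massless equations, and no action was given.

Here we solve the free off-shell problem for every $\N\geq1$ and all spins. The answer is expressed through the spectra $T_S$ of the $\theta$-twistor multiplets and their halves $T_S^\pm$, defined in Section 2. By the {\it standard action} of a spectrum we mean the sum of the Klein-Gordon, Weyl, Maxwell and (Fang-)Fronsdal actions \cite{F} for its particles. The other terms are made precise in Section 3.

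\medskip\noindent{\bf Theorem.} {\it For a finite CPT invariant collection $H$ of massless $\N$-extended supermultiplets the following are equivalent.

{\rm(A)} The standard action can be supplemented by finitely many auxiliary tensors and spinors, entering it without derivatives, so that it has Lorentz covariant $\N$-extended supersymmetry closing off shell up to gauge transformations.

{\rm(B)} Some local Lorentz covariant free action with finitely many fields, with any choice of potentials and any number of derivatives, has the spectrum $H$ and off-shell $\N$-extended supersymmetry.

{\rm(C)} $H$ is a linear combination, with integer coefficients of either sign, of the $T_S$ and of those $T_S^\pm$ for which $2S+\N$ is even.}
\medskip

Let us explain the origin of condition (C). When the momentum crosses the light cone, the signature of the kinetic matrix jumps by twice the number of physical states. On either side of the cone the fields form long representations of supersymmetry, and this restricts the jump. The signature is an invariant version of the bookkeeping of \cite{SR,RT}, where components of irreducible off-shell multiplets are cancelled against each other. The main work is to show that there is no other obstruction. For this we adapt the theory of maximal lattices \cite{MH}, Horrocks's construction of vector bundles \cite{Hor}, and the stable classification of lattices by their discriminant forms \cite{Wall}.

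Clearly (A) implies (B). Sections 3 and 4 derive (C) from (B), and Sections 5 and 6 derive (A) from (C). Section 7 gives the explicit conditions for $\N\leq4$ and the bound of nine supercharges.

\section{The $\theta$-twistor multiplets}

We write the momentum as the matrix $p=p_0+\vec p\cdot\vec\sigma$ and put $t=\det p=p_0^2-\vec p^{\,2}$. The supersymmetry algebra is
\begin{equation}\label{alg}
\{Q^i_\alpha,\bar Q_{j\dot\alpha}\}=\delta^i_j\,p_{\alpha\dot\alpha},\qquad
\{Q,Q\}=\{\bar Q,\bar Q\}=0,\qquad i,j=1,\dots,\N .
\end{equation}
Our reference null momentum is $k={\rm diag}(2,0)$. The charges $Q^i_1$ raise the helicity $\lambda$ by $1/2$ and the $Q^i_2$ lower it. Characters are traces of $x^{4\lambda}$, and we use the abbreviations
\[
w=x^2,\qquad \xi=x+x^{-1},\qquad \zeta=x-x^{-1}.
\]
An irreducible massless multiplet is the Fock space of the $Q_1^i$. Its character is $x^{4h}\xi^\N$, where $h\in\N/4+\mathbb Z/2$ is its mean helicity. A CPT invariant spectrum with $n_h$ such multiplets is recorded by
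\[
H=\sum_h n_hx^{4h},\qquad n_h=n_{-h}\geq0 .
\]

The $\N$-extended $\theta$-twistor is the triple $(l_\alpha,\bar\nu^{\dot\alpha},\theta^i_\alpha)$, where $l_\alpha=y_{\alpha\dot\alpha}\bar\nu^{\dot\alpha}$ and $(y,\theta)$ are the coordinates of chiral superspace. A function $f$ of degree $-2S-2$ in $(l,\bar\nu)$ defines the chiral superfield \cite{CTZ}
\begin{equation}\label{pen}
\Phi^{\dot\alpha_1\dots\dot\alpha_{2S}}(y,\theta)=\oint(d\bar\nu^{\dot\gamma}\bar\nu_{\dot\gamma})\,
\bar\nu^{\dot\alpha_1}\cdots\bar\nu^{\dot\alpha_{2S}}f(y\bar\nu,\bar\nu,\theta).
\end{equation}
It obeys $\Box\Phi=0$ and, for $S>0$, the chiral Dirac equation. At momentum $k$ these equations fix the spinor polarization and leave an arbitrary function of the $2\N$ variables $\theta$. The solutions therefore have the character $x^{4S}\xi^{2\N}$, up to $x\to x^{-1}$. Their multiplet content is
\begin{equation}\label{levels}
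x^{4S}\xi^\N=\sum_{r=0}^{\N}\binom{\N}{r}x^{4S+\N-2r}.
\end{equation}
For $\N=1$ this is the multiplet $(S,S+\frac12)$ together with $(S-\frac12,S)$, so the $F$ component of (\ref{pen}) carries a state.

The two halves of (\ref{levels}) are the sums over even and over odd $r$. Adding the conjugate states for $S>0$, we obtain the spectra
\begin{equation}\label{T}
\begin{array}{ll}
T_S=x^{4S}\xi^\N+(x\to x^{-1}),&\quad T_0=\xi^\N,\\[0.2cm]
T^\pm_S=\frac12x^{4S}(\xi^\N\pm\zeta^\N)+(x\to x^{-1}),&\quad T_0^\pm=\frac12(\xi^\N\pm\zeta^\N).
\end{array}
\end{equation}
The $T^\pm_S$ are used only for even $2S+\N$.

\section{The kinetic matrix and its signature}

Consider finitely many real fields $\phi$, whose complexified components span $V=V_B\oplus V_F$. A local free action is
\[
I=\tfrac12\int d^4p\;\phi(p)^\dagger K(p)\phi(p),
\]
where $K$ is an even Hermitian matrix of polynomials. Every polynomial vector $v(p)$ with $Kv=0$ is a gauge transformation. We denote the space of their values at $p$ by $\Gamma(p)$.

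A real supercharge acts by $\delta\phi=(q\phi)\varepsilon$ with an odd polynomial matrix $q$. Reality and the invariance of $I$ mean that
\begin{equation}\label{real}
K^*(p)=(-1)^FK(-p),\qquad q^*(p)=q(-p)(-1)^F,\qquad Kq=q^\dagger K,
\end{equation}
where the star conjugates the coefficients. The charges $Q$ and $\bar Q$ are combinations $q\pm iq'$.

Supersymmetry is {\it off shell} if (\ref{alg}) holds up to polynomial matrices annihilated by $K$. For real $p$ the charges then act on
\[
W(p)=V/\ker K(p)
\]
and satisfy (\ref{alg}) exactly. The form $K(p)$ is non-degenerate on $W(p)$, and $\bar Q$ is adjoint to $Q$. A theory is {\it Lorentz covariant} if $V_B$ consists of tensors, $V_F$ consists of spinors, and $K$, $Q$, $\bar Q$ are covariant. No $R$-symmetry is assumed.

The one-particle states at $k$ and their conserved scalar product are
\begin{equation}\label{P}
P=\ker K(k)/\Gamma(k),\qquad (u,v)=\tfrac12u^\dagger\frac{\partial K}{\partial p_0}(k)\,v .
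\end{equation}
Differentiating $Kv=0$ shows that the product is well defined on the quotient. The action {\it has the spectrum} $H$ if this product is positive definite and $P$ has the character $\xi^\N H$.

For a Hermitian form invariant under a compact group, let $\sigma$ be the character of its positive part minus that of its negative part. Consider the line
\[
p(s)={\rm diag}(2+s,s),
\]
and let $\sigma_+$ and $\sigma_-$ be $\sigma(W(p(s)))$ for small positive and negative $s$. Suppose only that the product (\ref{P}) is non-degenerate.

By Rellich's theorem \cite{Kato}, the Hermitian matrix $K(p(s))$ has eigenvalues and orthonormal eigenvectors analytic in $s$. We apply this in each helicity sector. On $\ker K(k)$ the form $\partial K/\partial p_0$ is diagonal in this basis, and its entries are the derivatives of the eigenvalues. At least $\dim\Gamma(k)$ eigenvalues vanish identically, while the null space of this form is exactly $\Gamma(k)$. Hence every other eigenvalue vanishing at $s=0$ has a simple zero, and the corresponding eigenvectors give a basis of $P$. Only these eigenvalues change sign, so
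\begin{equation}\label{jump}
\sigma_+-\sigma_-=2\sigma(P).
\end{equation}
The same proof gives (\ref{jump}) for numerical signatures when there is no symmetry, and for the characters of any larger torus of symmetries fixing $p(s)$.

\section{Supersymmetry and the signature}

Let the theory be Lorentz covariant and supersymmetric off shell. At $p(s)$ the non-zero anticommutators are $\{Q^i_1,\bar Q_{i\dot1}\}=2+s$ and $\{Q^i_2,\bar Q_{i\dot2}\}=s$. For $s\neq0$ we thus have
\[
W(p(s))=\Lambda[Q]\otimes\Omega,
\]
where $\Omega$ is annihilated by all $\bar Q$. Different monomials in $Q$ are orthogonal, and each factor $Q^i_2$ multiplies the norm by $s$. Writing $a$ and $b$ for $\sigma(\Omega)$ at $s>0$ and $s<0$, we find
\begin{equation}\label{fock}
\sigma_+=(1+w)^\N(1+w^{-1})^\N a,\qquad
\sigma_-=(1+w)^\N(1-w^{-1})^\N b .
\end{equation}

The space $\Omega$ is a finite-dimensional representation of the little group, which is $SU(2)$ for $s>0$ and $SU(1,1)$ for $s<0$. The ordinary character of $W(p(s))$ is the same on both sides, and therefore so is the multiplicity $m_j$ of spin $j$ in $\Omega$. The invariant form on spin $j$ is unique up to a real factor. It is definite for $SU(2)$, and for $SU(1,1)$ its sign alternates with the helicity. Hence
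\begin{equation}\label{ab}
a=\sum_ja_j\chi_j,\quad b=\sum_jb_j\chi'_j,\qquad
\chi_j=\sum_{m=-j}^jw^{2m},\quad\chi_j'=\sum_{m=-j}^j(-1)^{j-m}w^{2m},
\end{equation}
where $a_j$ and $b_j$ are signatures of non-degenerate forms of rank $m_j$.

Substituting (\ref{fock}) and $\sigma(P)=\xi^\N H$ in (\ref{jump}) gives
\begin{equation}\label{master}
2H=\xi^\N a-\zeta^\N b .
\end{equation}
Under $x\to x^{-1}$ both $H$ and $\xi^\N a$ are invariant, while $\zeta^\N\chi_j'$ acquires the sign $(-1)^{\N+2j}$. The coefficients therefore satisfy
\begin{equation}\label{cond}
a_j\equiv b_j\pmod 2,\qquad b_j=0\quad\mbox{for odd }\N+2j .
\end{equation}

It remains to change the basis. Put $e_S=w^{2S}+w^{-2S}$ and $e'_S=w^{2S}+(-1)^{2S}w^{-2S}$ for $S>0$, and $e_0=e_0'=1$. Then $\chi_j=e_j+e_{j-1}+\cdots$ and $\chi'_j=e'_j-e'_{j-1}+\cdots$. So (\ref{cond}) is equivalent to the same conditions on the coefficients in $a=\sum\alpha_Se_S$ and $b=\sum\beta_Se'_S$. In this basis (\ref{master}) reads
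\[
H=\sum_{2S+\N\ {\rm odd}}\frac{\alpha_S}2\,T_S+\sum_{2S+\N\ {\rm even}}
\left(\frac{\alpha_S-\beta_S}2\,T_S^++\frac{\alpha_S+\beta_S}2\,T^-_S\right).
\]
Thus {\it condition {\rm(C)} is equivalent to the solvability of {\rm(\ref{master})} and {\rm(\ref{cond})}, and it follows from {\rm(B)}.}

\section{Off-shell actions from chiral superfields}

We now start from a solution of (\ref{master}) and (\ref{cond}). We first combine chiral superfields into an action with the required signatures, which in general has ghosts, and then remove the ghosts.

\medskip\noindent{\it Reality.} Complex Lorentz transformations $(g_1,g_2)\in SL(2,\C)\times SL(2,\C)$ act by $p\to g_1pg_2^T$. Let $\gamma$ be the action of $(-1,1)$ on $V$. Analytic continuation of covariance gives
\[
\gamma^\dagger K(-p)\gamma=(-1)^FK(p),\quad \gamma Q(-p)\gamma=-Q(p),\quad\gamma\bar Q(-p)\gamma=\bar Q(p).
\]
Define the CPT operator by $\Theta v=\eta(\gamma v)^*$, where $\eta=1$ on $V_B$ and $\eta=i$ on $V_F$. It is antilinear and commutes with the real Lorentz group and with the $p_m$. In terms of $\la u,v\ra=u^\dagger Kv$ the reality conditions become
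\begin{equation}\label{cpt}
\Theta^2=(-1)^F,\quad\la\Theta u,\Theta v\ra=\la u,v\ra^*,\quad
\Theta Q=-i\bar Q\Theta,\quad\Theta\bar Q=iQ\Theta .
\end{equation}
Conversely, such a $\Theta$ defines a conjugation $v^*=\eta^{-1}\Theta\gamma v$ for which the first two relations in (\ref{real}) hold.

\medskip\noindent{\it Actions as modules.} Let $R=\C[p_0,\dots,p_3]$, and let $\cA$ be the $R$-algebra defined by (\ref{alg}). It is free of rank $2^{4\N}$ over $R$. We give $p$ degree $1$ and the charges degree $1/2$. Let $G$ be the product of the complex Lorentz group with the dilatation group $\C^\times$ defined by this grading. On $X=\C^4\setminus0$ it has two orbits, the set $t\neq0$ and the punctured cone $O$.

A {\it Hermitian module} is a finitely generated torsion-free graded $R$-module $M$ equipped with the following:
\begin{itemize}
\item a compatible Lorentz action, in which the $2\pi$ rotation is $(-1)^F$;
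\item a covariant Hermitian form $\la\ ,\ \ra$ of degree zero, with values in $R$ and non-degenerate where $t\neq0$;
\item a CPT operator $\Theta$ of degree zero obeying the first two relations in (\ref{cpt}).
\end{itemize}
It is {\it supersymmetric} if $\cA$ acts covariantly, $\bar Q$ is adjoint to $Q$, and all of (\ref{cpt}) holds. A torsion-free module is locally free outside codimension two. By $G$-invariance, $M$ is therefore a vector bundle on $X$.

Such a module defines an action. Choose a finite-dimensional generating space $V\subset M$, invariant under $G$ and $\Theta$, and let $K$ be its Gram matrix. The kernel of $R\otimes V\to M$ consists exactly of the gauge transformations. Hence the fibre $M(p)$ is $V/\Gamma(p)$, and $P$ is the null space of the form on $M(k)$.

By complete reducibility, $R\otimes V\to M$ has a $\C$-linear section commuting with $G$ and $\Theta$. Applying it to $Qv$ and $\bar Qv$ for $v\in V$ gives covariant polynomial matrices. They satisfy (\ref{real}), and they satisfy (\ref{alg}) up to gauge transformations. So a supersymmetric module gives an off-shell action.

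The dual module is
\[
M^\#=\{v\in M[t^{-1}]:\ \la v,M\ra\subset R\}\supset M .
\]
It is finitely generated. The $R$-bilinear graded symmetric form $B(u,v)=\la\Theta u,v\ra$ identifies it with the dual bundle.

We say that $M$ has a {\it simple pole} if $tM^\#\subset M$. In a local frame near $k$ this means that $D=tK^{-1}$ is regular. Differentiating $DK=t$ then gives $2v=D\,\partial_0K\,v$ for $v\in P$. It follows that $P$ consists of the values of $tM^\#$ at $k$, and that
\begin{equation}\label{res}
(u(k),v(k))=\bigl(t^{-1}\la u,v\ra\bigr)(k),\qquad u,v\in tM^\# .
\end{equation}
This product is non-degenerate: if $(P,v)=0$, then $\partial_0K\,v$ lies in the image of $K(k)$, which $D(k)$ annihilates. Conversely, if the product is non-degenerate, the pole is simple along $p(s)$ by Section 3, and hence along all of $O$ by $G$-invariance.

\medskip\noindent{\it The chiral superfields.} Drop the field equations obeyed by (\ref{pen}). The unconstrained chiral superfield of spin $j$ corresponds to
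\[
C_j=R\otimes\Lambda[Q]\otimes V_j,\qquad\bar QV_j=0,\qquad V_j={\rm Sym}^{2j}\C^2,
\]
where the generating space $V_j$ is its $F$ component. Put $\la\omega,\omega'\ra=\omega^\dagger p^{\otimes2j}\omega'$ on $V_j$, and extend the form by requiring $\bar Q$ to be adjoint to $Q$. It is non-degenerate for $t\neq0$ and has $a=\chi_j$, $b=\pm\chi'_j$.

Let $\epsilon=i\sigma_2$ and $\kappa\omega=(\epsilon p^T)^{\otimes2j}\omega^*$. This antilinear map is covariant. Since $\epsilon p^T\epsilon^{-1}p=t$, it satisfies
\[
\kappa^2=(-t)^{2j},\qquad\la\kappa\omega,\kappa\omega'\ra=t^{2j}\la\omega,\omega'\ra^* .
\]
Let $Q^{2\N}$ be the product of all the $Q$. Set $\vartheta\omega=Q^{2\N}\kappa\omega$ and extend $\vartheta$ to $C_j$ by the last two rules in (\ref{cpt}). This is consistent because every $Q$ annihilates $\vartheta\omega$. On $V_j$ we have $(Q^{2\N})^\dagger Q^{2\N}=t^\N$. In $\vartheta^2$, the factor $(-i)^{2\N}$ cancels the sign $(-1)^\N$ from reversing the order of the $\bar Q$. Therefore
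\[
\vartheta^2=t^{\N+2j}(-1)^F,\qquad\la\vartheta u,\vartheta v\ra=t^{\N+2j}\la u,v\ra^* .
\]

If $\N+2j=2m$, then $\Theta=t^{-m}\vartheta$ obeys (\ref{cpt}) on $C_j[t^{-1}]$. This is the familiar reality condition on an irreducible superfield \cite{SG}. Multiplying the form by $\pm1$ or $\pm t$, with a shift of the grading, gives all four pairs $(a_j,b_j)=(\pm1,\pm1)$.

If $\N+2j=2m+1$, take two copies of $C_j[t^{-1}]$ with the form $\pm(t\la u,u'\ra+\la v,v'\ra)$ and with
\[
\Theta(u,v)=(t^{-m-1}\vartheta v,\ t^{-m}\vartheta u).
\]
This obeys (\ref{cpt}) and gives $(a_j,b_j)=(\pm2,0)$.

Every solution of (\ref{cond}) is thus realized by a direct sum $C[t^{-1}]$ of these blocks. For large $r$ the form is polynomial on $t^r(C+\Theta C)$, which is then a supersymmetric Hermitian module. All supersymmetric Hermitian modules in $C[t^{-1}]$ that contain it lie in its finitely generated dual. We may therefore choose a {\it maximal} one, $M$. It has the same $a$ and $b$, since these depend only on $C[t^{-1}]$.

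\medskip\noindent{\it Absence of ghosts.} First, $M$ has a simple pole. Otherwise let $r\geq2$ be the least integer with $t^rM^\#\subset M$. The form is polynomial on the strictly larger module $M+t^{r-1}M^\#$, because $2r-2\geq r$. This contradicts maximality.

Second, $P$ has no non-zero isotropic subspace $U$ that is invariant under $\Theta$, the supercharges and the stabilizer $G_k$ of $k$. Given such a $U$, put
\[
M_U=\{v\in M:\ (gv)(k)\in U\ \mbox{for all }g\in G\}.
\]
This module is invariant under $G$, $\Theta$ and $\cA$. It consists of the sections whose restriction to $O$ lies in the homogeneous subbundle with fibre $U$. It strictly contains $tM$, since a local section of that subbundle lifts to $M$ after clearing denominators.

A polynomial vanishing on the real future cone is divisible by $t$. Hence $M_U\subset tM^\#$. By (\ref{res}) and covariance, $t^{-1}\la u,v\ra$ also vanishes on that cone for $u,v\in M_U$. The form is therefore polynomial on $t^{-1}M_U$, again contradicting maximality.

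The absence of invariant isotropic subspaces has three consequences.

(i) The two null rotations in $G_k$ and the charges $Q_2^i,\bar Q_{i\dot2}$ act on $P$ by zero. Indeed, these operators are nilpotent and supercommute. Their span $\mathfrak n$ is closed under adjoints and is normalized by $G_k$, $\Theta$ and the other charges. If $\mathfrak nP\neq0$, the last non-zero space $\mathfrak n^rP$ would be invariant and isotropic.

(ii) The generator of the combined boost and dilatation fixing $k$ acts on $P$ by a constant, which is the same for all $M$. It is diagonalizable with real eigenvalues, and it commutes with $\Theta$, the helicity, $Q_1^i$ and $\bar Q_{i\dot1}$. By (\ref{res}) it becomes anti-Hermitian after subtracting a universal constant. Its positive eigenspaces then span an invariant isotropic subspace, and so do its negative ones.

(iii) In the orthogonal decomposition $P=\bigoplus_h\Lambda[Q_1]\otimes\Omega_h$ by mean helicity, each $\Omega_h$ is definite. Note that $\Theta$ reverses $h$. For $h\neq0$ a null vector $\omega\in\Omega_h$ would give $U=\Lambda[Q_1]\omega+\Theta\Lambda[Q_1]\omega$.

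For $h=0$, a multiple $\Theta_0$ of $\bar Q_{1\dot1}\cdots\bar Q_{\N\dot1}\Theta$ is antiunitary on $\Omega_0$ and has square $\pm1$. If $\Theta_0^2=1$, an indefinite form has a $\Theta_0$-real null vector. If $\Theta_0^2=-1$, then $(\omega,\Theta_0\omega)=0$ for all $\omega$, so a null $\omega$ spans an isotropic plane with $\Theta_0\omega$. In both cases an indefinite $\Omega_0$ would give a forbidden $U$.

By (\ref{jump}) and (\ref{master}) the signature of $\Omega_h$ is $n_h\geq0$. So $\Omega_h$ is positive definite of dimension $n_h$. Thus {\it condition {\rm(C)} yields a local off-shell action with the spectrum $H$ and with no other modes at any non-zero complex momentum.}

\section{The auxiliary fields}

The action just obtained may use higher derivatives and unfamiliar potentials. We now bring it to the standard form.

Let $K_0$ be the standard kinetic matrix on the fields $V_0$, and let $M_0$ be $R\otimes V_0$ modulo gauge transformations. We use three known properties of the standard actions \cite{F}. Plane wave solutions with $t\neq0$ are pure gauge. The space $P_0$ has the required helicities and positive norm. Finally, the map from gauge parameters to fields is injective at every $p\neq0$.

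It follows that $M_0$ is a Hermitian module with a simple pole and a free resolution of length one. Statements (i) and (ii), with the charges omitted, also hold for $P_0$, because a definite form has no isotropic subspaces.

The cohomology of a graded bundle on $X$ is the sum of the cohomologies of its twists on $\C P^3$. We need the following standard facts \cite{Hor}.
\begin{itemize}
\item $H^1(X,M)$ and $H^2(X,M)$ are finite-dimensional, and they are dual to $H^2(X,M^\#)$ and $H^1(X,M^\#)$ respectively.
\item Both vanish if and only if the bundle is free (Horrocks's criterion).
\item $M$ has a free resolution of length at most one if and only if $M=H^0(X,M)$ and $H^1(X,M)=0$.
\end{itemize}
From now on we identify a bundle with its module of sections and omit $X$ from the notation.

For a finite-dimensional $G$-module $Z$ with a CPT operator, put $\cF=\cA\otimes Z$ and let $\cF^\vee$ be its dual. With the hyperbolic form, $\cF^\vee\oplus\cF$ is a free supersymmetric Hermitian module with $P=0$. It is a multiplet consisting only of auxiliary fields.

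\medskip\noindent{\it Removal of $H^1(M)$.} Take $Z=H^1(M)$ and consider $\cF^\vee\oplus M\oplus\cF$. Represent the elements of $Z$ by closed $(0,1)$-forms on $\C P^3$. Extended $\cA$-linearly, they define a closed $(0,1)$-form $\varphi$ of degree zero with values in ${\rm Hom}(\cF,M)$. Its $B$-transpose $\varphi^T$ maps $M$ to $\cF^\vee$ and is also $\cA$-linear.

Put $\alpha_1=\varphi-\varphi^T$. The closed form $\alpha_1\wedge\alpha_1$ takes values in the even $B$-skew $\cA$-linear maps $\cF\to\cF^\vee$. These form a direct summand of the free module ${\rm Hom}(Z,\cF^\vee)$, whose $H^2$ vanishes. Hence $\alpha_1\wedge\alpha_1=-\bar\partial\alpha_2$ for some $\alpha_2$ with values in the same maps. By averaging we make $\varphi$, and then $\alpha_2$, invariant under $SU(2)\times SU(2)$ and $\Theta$.

The operator
\[
\bar\partial+\alpha_1+\alpha_2
\]
squares to zero, preserves $B$, and commutes with $\cA$, $\Theta$ and $SU(2)\times SU(2)$. It defines a new holomorphic, hence algebraic, bundle $M'$. The compact group acts on the finite-dimensional space of sections of each degree, so its action extends to the complex Lorentz group. The fibrewise form is unchanged. Thus $M'$ is a supersymmetric Hermitian module with the spectrum $H$.

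The bundle $M'$ has a filtration with successive quotients $\cF^\vee$, $M$, $\cF$. By construction the connecting map $H^0(\cF)\to H^1(M)$ is onto. Hence $H^1(M'/\cF^\vee)=0$, and so $H^1(M')=0$. We rename $M'$ as $M$.

\medskip\noindent{\it Choice of the duality frame.} The quotient $E=M^\#/M$ is a homogeneous bundle on $O$ with fibre $P$. It carries the form $B$, taken modulo regular functions. By (i) and (ii), $E=\bigoplus_\lambda P_\lambda\otimes E_\lambda$, where $P_\lambda$ is the subspace of helicity $\lambda$ and the line bundles $E_\lambda$ do not depend on $M$.

Write $p=\nu\bar\nu$ with independent non-zero spinors. The sections of $E_\lambda$ are the functions whose degrees in $\nu$ and $\bar\nu$ differ by $2\lambda$. On $\C^2\setminus0$, the group $H^0(\cO)$ contains spin $j$ once in degree $2j$, and $H^1(\cO)$ contains its dual in degree $-2-2j$. The K\"unneth formula then gives $H^1(E_\lambda)=0$ for $|\lambda|<1$ and
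\begin{equation}\label{kun}
H^1(E_{\pm\lambda})=\bigoplus_{j_1+j_2=\lambda-1}(j_1,j_2),\qquad\lambda\geq1 .
\end{equation}
The summand $(j_1,j_2)$ has degree $\pm(j_1-j_2)$, counted from a common origin. Multiplication by the $p_m$ generates each summand from the preceding one.

Take the cup product and project $H^2(O,\cO)$ on its Lorentz singlet. This is the residue pairing in each spinor. It pairs the summands of the same Lorentz type in $H^1(E_\lambda)$ and $H^1(E_{-\lambda})$ perfectly, and these have opposite degrees. So $H^1(E)$ has a non-degenerate pairing.

Since $H^1(M)=H^2(M^\#)=0$, we have the exact sequence
\[
0\to H^1(M^\#)\to H^1(E)\to H^2(M)\to0 .
\]
Its outer terms are dual, so $L=H^1(M^\#)$ has half the dimension of $H^1(E)$. It is isotropic, because the cup product on it factors through $H^2(X,t^{-1}\cO)=0$. Thus $L=L^\perp$. It is also invariant under $R$, $G$ and $\Theta$.

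Positivity almost determines $L$. In non-zero degree the Lorentz type and the degree fix $\lambda$. Suppose that $L$ contains $v\otimes(j_1,j_2)$ in degree $-d<0$, with $0\neq v\in P_\lambda$. Multiplying by momenta shows that it contains $v\otimes(j_2,j_1)$ in degree $d$. Applying $\Theta$ shows that it contains $\Theta v\otimes(j_2,j_1)$ in degree $-d$. Their pairing is a non-zero multiple of $(v,v)$, which contradicts isotropy. So $L$ has no part of negative degree. Since $L=L^\perp$, it contains everything of positive degree.

In degree zero, for each integer $\lambda\geq1$, $L$ selects a $\Theta$-invariant Lagrangian subspace of $P_\lambda\oplus P_{-\lambda}$. The real vectors of this space form a copy of $P_\lambda$. The pairing on them is skew and invariant under $U(P_\lambda)$, so it is a multiple of ${\rm Im}(\ ,\ )$. The group $U(P_\lambda)$ of electric-magnetic rotations is transitive on such Lagrangian subspaces.

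All of this applies to $M_0$ as well. We can therefore identify $P$ with $P_0$, preserving the product, the helicity and $\Theta$, in such a way that $E=E_0$ and $L=L_0$.

\medskip\noindent{\it Splitting off the standard action.} We claim that the map $M^\#\to E_0$ lifts to a map $\psi:M^\#\to M_0^\#$. The obstruction lies in $H^1(M\otimes M_0)$. Take a free resolution $0\to F_1\to F_0\to M\to0$. Since $H^1(M_0)=0$, the product with its extension class embeds $H^1(M\otimes M_0)$ in $H^2(F_1\otimes M_0)$.

The extension class lies in $H^1(F_1\otimes M^\#)$. Its product with the obstruction is its image under the composite $H^1(M^\#)\to H^1(E_0)\to H^2(M_0)$. This composite vanishes because $L=L_0$. So $\psi$ exists, and by averaging it commutes with $G$ and $\Theta$.

The map $\psi$ sends $M$ to $M_0$ and induces an isometry $E\to E_0$. Its adjoint $\psi^\dagger$ therefore sends $M_0$ to $M$ and $M_0^\#$ to $M^\#$, and it induces the inverse isometry. Hence the Hermitian operator
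\[
\varrho=1-\psi\psi^\dagger
\]
maps $M_0^\#$ into $M_0$. In other words, it is a section of $M_0\otimes M_0$.

Now let $\cF=\cA\otimes V_0$. The basis of antisymmetrized products of charges gives a covariant $R$-linear projection $\cA\to R$, and hence a surjection $\pi:\cF\to M_0$. Its kernel is free and $H^1(M_0)=0$. So every section of $M_0\otimes M_0$ lifts to $\cF\otimes M_0$, and then to $\cF\otimes\cF$. Thus $\varrho=\pi c\,\pi^\dagger$ for some $c:\cF^\vee\to\cF$, which we again average over $G$ and $\Theta$.

Define a map from $M_0$ to the supersymmetric module $\widehat M=M\oplus\cF^\vee\oplus\cF$ by
\[
\iota u=\bigl(\psi^\dagger u,\ \pi^\dagger u,\ \tfrac12c\,\pi^\dagger u\bigr).
\]
Then $\la\iota u,\iota v\ra=\la u,(\psi\psi^\dagger+\varrho)v\ra=\la u,v\ra$. Moreover $\iota$ sends $M_0^\#$ to $\widehat M^\#$, so $\iota^\dagger$ sends $\widehat M$ to $M_0$. We obtain the orthogonal decomposition
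\begin{equation}\label{split}
\widehat M=\iota M_0\oplus Y,\qquad Y=\ker\iota^\dagger .
\end{equation}

Since $\dim P=\dim P_0$, the form on $Y$ is non-degenerate on all of $X$. Hence $Y$ is self-dual, and $H^1(Y)=0$ implies $H^2(Y)=0$. By Horrocks's criterion $Y=R\otimes V'$, where $V'$ is a minimal generating space invariant under $G$ and $\Theta$.

The determinant of its Gram matrix $K'$ has no zeros on $X$, so it is constant. Write $K'(p)=K'(0)(1+\Delta(p))$. The matrix $\Delta$ is self-adjoint for $K'(0)$. It is nilpotent, because it expresses each generator through generators of lower degree. The polynomial change of basis $(1+\Delta)^{-1/2}$ therefore replaces $K'(p)$ by $K'(0)$.

Choosing $V_0\oplus V'$ as the generating space of $\widehat M$, we arrive at
\begin{equation}\label{final}
I=I_{\rm standard}[\phi_0]+\tfrac12\int d^4p\;\phi'^\dagger K'(0)\phi',\qquad\det K'(0)\neq0 .
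\end{equation}
Since $\widehat M$ is supersymmetric, {\it the action {\rm(\ref{final})} has off-shell $\N$-extended supersymmetry, which closes up to the standard gauge transformations.} This is (A), and the proof of the theorem is complete.

\section{Extended supermultiplets and super Yang-Mills theory}

Condition (C) reduces to finitely many congruences. Let $m=\lfloor\N/2\rfloor$ and $z=\xi^2$, so that $\zeta^2=z-4$. The quotient $H/\xi^{\N-2m}$ is an integer polynomial in $z$, and the $T_S$ give all multiples of $z^m$. The $e_S$ with integer $S$ span the integer polynomials in $(\xi\zeta)^2=z(z-4)$. So do the $e'_S/(\xi\zeta)$ with half-integer $S$. Hence (C) is equivalent to
\begin{equation}\label{congr}
H/\xi^{\N-2m}\equiv\tfrac12(z-4)^{\N-m}f\bigl(z(z-4)\bigr)\pmod{z^m}
\end{equation}
for some integer polynomial $f$.

For $\N=1$ this is no restriction. For $\N=2$ and $\N=3$ the right side runs over the multiples of $2$ and of $8$. For $\N=4$ it runs over the integer span of $8-4z$ and $32z$, and on the left $e_S\equiv(-1)^{2S}(2-4S^2z)$. We obtain the following necessary and sufficient conditions:
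\begin{equation}\label{table}
\begin{array}{ll}
\N=2:&n_0\equiv0\pmod2,\\[0.2cm]
\N=3:&n_{1/4}-3n_{3/4}+5n_{5/4}-7n_{7/4}+\dots\equiv0\pmod8,\\[0.2cm]
\N=4:&\sum_h(-1)^{2h}n_h\equiv0\pmod8\quad\mbox{and}\\[0.1cm]
&\sum_h(-1)^{2h}(1-4h^2)\,n_h\equiv0\pmod{64}.
\end{array}
\end{equation}

The vector and graviton multiplets have $h=\pm1/4$ and $\pm5/4$ for $\N=3$, and $h=0$ and $\pm1$ for $\N=4$. With $n$ vector multiplets, a finite covariant set of auxiliary fields therefore exists exactly in the following cases.
\begin{center}
\begin{tabular}{c|c|c}
&Maxwell theory&with linearized supergravity\\\hline
$\N=3$&$n\equiv0\pmod 8$&$n\equiv3\pmod 8$\\
$\N=4$&$n\equiv0\pmod{64}$&$n\equiv6\pmod{64}$
\end{tabular}
\end{center}
For example, at $\N=4$ one has
\[
16\,T_0^++6\,T_0^-+T_1^--4\,T_{1/2}=64 .
\]
The half $T_0^+=x^4+6+x^{-4}$ is the spectrum of the known theory \cite{HNVP}, which provides an independent check.

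Two consequences hold for every $\N$. First, the monomials of degree $r<m$ in $f$ give a triangular basis for the right side of (\ref{congr}), with diagonal entries $\pm2^{2(\N-m+r)-1}$. So any spectrum admits auxiliary fields once it is repeated a suitable number of times, a power of two depending only on $\N$.

Second, setting $x=1$ in (\ref{T}) shows that the number of irreducible multiplets is divisible by $2^{\N-1}$ for even $\N$ and by $2^\N$ for odd $\N$. These minima are attained by $T_0^\pm$ and $T_0$. For $\N\geq3$ one multiplet of any spin, together with its conjugate, is thus never sufficient.

\medskip\noindent{\it $R$-symmetry.} The $64$ vector multiplets cannot keep their usual $SU(4)$ symmetry off shell. More generally, let $\N\geq3$ and suppose that the maximal torus of $SU(\N)$ is a symmetry, acting on $Q^i$ with weight $y_i$. Suppose also that the Clifford vacua in $P$ are neutral, with character $\chi(w)$. Then (\ref{jump}) and (\ref{fock}) become
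\[
2\chi(w)=a(w,y)\prod_i(1+y_i/w)-b(w,y)\prod_i(1-y_i/w).
\]
We may set $y_1=-w$ and $y_2=w$, and use $y_3$ to satisfy $\prod_iy_i=1$. This gives $\chi=0$. So no non-empty collection of such multiplets has a finite $SU(\N)$ covariant off-shell form.

\medskip\noindent{\it Partial closure.} Finally we give up Lorentz covariance. Let $\N$ be even, and let $P$ be positive definite with $2^{\N-1}n$ bosonic states. Suppose that a subspace of $r=2\N+2$ real supercharges of (\ref{alg}) closes off shell.

At spacelike $p$ the quadratic form $q^2$ on all real supercharges has signature $(2\N,2\N)$. Our subspace therefore contains charges with $q^2=1$ and with $q^2=-1$. Both map $W_B(p)$ onto $W_F(p)$. The first preserves the form and the second reverses its sign. So the bosonic signature vanishes outside the cone. By (\ref{jump}) it equals $2^\N n$ at $p=p(s)$ with small $s>0$.

At this $p$ choose an orthonormal basis $q_1,\dots,q_r$ of the subspace, and put
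\[
\Pi(\mu)=q_1(\mu p)\cdots q_r(\mu p)\quad\mbox{on }W_B(\mu p).
\]
Since $r\equiv2\pmod4$, we have $\Pi(\mu)^2=-\mu^r$. The trace $\tau(\mu)$ is given by one rational function at all real $\mu$ where $K(\mu p)$ has maximal rank, including $\mu=\pm1$. The values of $\tau(\mu)/\mu^{\N+1}$ lie in $i\mathbb Z$, so this ratio is constant. The reality conditions (\ref{real}) then give
\[
\tau(1)^*=(-1)^{\N+1}\tau(-1)=\tau(1).
\]
Being both real and imaginary, $\tau(1)$ vanishes.

The products of pairs of the $q$ generate the compact group $Spin(r)$, which preserves the form on $W_B(p)$. This space is a sum of the two half-spinor representations, each of dimension $2^\N$. They have equal multiplicities because $\tau(1)=0$. The signatures on the two multiplicity spaces therefore have the same parity, and the total signature is divisible by $2^{\N+1}$. Thus $n$ is even. We have shown that {\it for odd $n$ at most $2\N+1$ real supercharges close off shell.} For $\N=8$ supergravity the bound is $17$.

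Now consider $\N=4$ super Yang-Mills theory with a compact non-abelian gauge group. Add any finite set of bosonic and fermionic fields that transform linearly under the gauge group and leave $P$ unchanged. Allow any local gauge covariant supersymmetry transformations, and linearize about the supersymmetric vacuum in which all fields vanish.

Constant gauge transformations commute with $K$ and $q$. Both therefore restrict to the real multiplicity space of the adjoint representation of one simple factor. That representation occurs once in the gauge algebra, so the restricted theory has $n=1$. Thus {\it at most nine real supercharges of this theory close off shell with finitely many auxiliary fields.} The dimensional reduction of the action of \cite{Ber} attains the bound.

\section{Conclusion}

We have found a necessary and sufficient condition for a free massless $D=4$ theory to admit a finite Lorentz covariant set of auxiliary fields without central charges. The only obstruction is the jump of the signature of the kinetic matrix at the light cone, and the spectra that escape it are generated by the $\theta$-twistor multiplets and their halves. In this sense the link between the $\theta$-twistor and off-shell supersymmetry proposed in \cite{CTZ} holds for every $\N$ and every spin, provided that the additional multiplets in (\ref{levels}) are counted as physical. The proposed application to non-abelian $\N=4$ super Yang-Mills theory cannot be realized with finitely many fields and no central charges.

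The existence statement concerns free theories. Its proof does not give a minimal set of auxiliary fields, and the supersymmetry transformations it produces may contain higher derivatives. It remains to find the smallest such sets for the new cases, beginning with $\N=3$ supergravity with three vector multiplets and the $64$ vector multiplets of $\N=4$, and to determine which interactions they admit.

\end{document}
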